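\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Hyperbolic cobordisms and Turaev--Viro invariants]{Hyperbolic cobordisms and the growth of Turaev--Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic 3-manifolds $M$ with two torus boundary components, of arbitrarily large volume $V$, such that every singular value of the $\mathrm{SO}_3$-TQFT map $RT_r(M)$ is $\exp\big((V+O(\log V))\,r/4\pi\big)$ for all large odd $r$. This solves a problem of Detcherry, Kalfagianni and Marasinghe. It follows that gluing $M$ to an arbitrary 3-manifold, by an arbitrary map of tori, raises the growth rate of the Turaev--Viro invariants by $V+O(\log V)$. In particular, the invariants of all Dehn fillings of one cusp of $M$ grow exponentially, uniformly in the slope.
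\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact oriented 3-manifold whose boundary is empty or a union of tori. For odd $r\geq 3$, let $TV_r(N)$ be its $\mathrm{SO}_3$ Turaev--Viro invariant at $e^{2\pi i/r}$. This is the squared norm of the vector $RT_r(N)$ given by the TQFT of \cite{BHMV}. We study how these invariants change when a hyperbolic piece is attached to $N$ along a torus. Our main result is the following.

\begin{thm}\label{main}
There are a constant $C>0$ and a family $\mathcal M$ of hyperbolic 3-manifolds, with two torus boundary components each and with unbounded volumes, that have the following property. Let $M\in\mathcal M$ and $V=\Vol(M)$. There is $r_0=r_0(M)$ such that, for every $N$ with non-empty toroidal boundary and every $N'$ obtained by gluing a component of $\partial M$ to a component of $\partial N$,
$$e^{(V-C\log V)\frac{r}{2\pi}}\;TV_r(N)\ \leq\ TV_r(N')\ \leq\ e^{(V+C\log V)\frac{r}{2\pi}}\;TV_r(N)$$
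for all odd $r\geq r_0$.
\end{thm}

Nothing is assumed about $N$ or the gluing map, and no residue classes of $r$ are excluded.

Chen and Yang \cite{CY} conjectured that $\frac{2\pi}{r}\log TV_r(N)$ tends to the volume when $N$ is hyperbolic. Detcherry and Kalfagianni \cite{DK} proposed an extension to all $N$, with $\Vol(N)$ the total volume of the hyperbolic pieces. Volume is additive under gluing along incompressible tori, so one wants to know that attaching a piece of volume $V$ adds about $V$ to the growth rate. Upper bounds of this kind come from the Cauchy--Schwarz inequality. A lower bound that is valid for every $N$ has to rule out cancellation against a vector $RT_r(N)$ about which nothing is known. The natural way to do so is to bound the \emph{smallest} singular value of the TQFT map of the piece.

This has been done for pieces of zero volume. Kumar and Melby \cite{KM} treated cable spaces. Detcherry, Kalfagianni and Marasinghe \cite{DKM} treated all Seifert fibered cobordisms, whose maps have polynomially bounded inverses when $r$ is coprime to the multiplicities of the fibers. They also showed that a hyperbolic cobordism with a Dehn filling of zero volume cannot expand all vectors exponentially. They then asked for a hyperbolic cobordism between tori that does \cite[Problem 6.2]{DKM}. We solve this problem, with nearly the rate suggested by the volume conjecture.

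\begin{thm}\label{sing}
Let $M\in\mathcal M$ and $V=\Vol(M)$. For all sufficiently large odd $r$, the map $RT_r(M)\colon RT_r(T^2)\to RT_r(T^2)$ is invertible, and each of its singular values $\sigma$ satisfies
$$\Big|\frac{4\pi}{r}\log\sigma-V\Big|\leq C\log V .$$
In particular, $|||RT_r(M)^{-1}|||^{-1}$ grows exponentially with $r$.
\end{thm}

The problem was posed with Dehn filling in mind, and we obtain the following consequence. It includes short and exceptional slopes.

\begin{cor}\label{fill}
For $M\in\mathcal M$, every slope $\mathbf s$ on either component of $\partial M$, and every odd $r\geq r_0(M)$, we have
$$\Big|\frac{2\pi}{r}\log TV_r(M(\mathbf s))-V\Big|\leq C\log V .$$
\end{cor}

The volume conjecture is known for the figure-eight knot and the Borromean rings \cite{DKY}, for fillings of the figure-eight knot \cite{Oh,WY}, and for fundamental shadow links \cite{BDKY}. Recent work treats long or large-volume fillings of fundamental shadow links \cite{Sh,MWYY}, manifolds with one-edge triangulations \cite{MWY}, and gluings of a figure-eight exterior to a figure-eight or trefoil exterior \cite{KMW}. Our manifolds are also fillings of fundamental shadow links, and the first diagonal entry of the matrix in Section \ref{tri} is a state sum of the type studied in \cite{MWY}. Results of this kind estimate a single number or the norm of a single vector. For a cobordism, that controls only the largest singular value. We know of no earlier hyperbolic cobordism whose smallest singular value was shown to grow. On the other hand, our estimates have an error term, and they do not prove the volume conjecture for any manifold.

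The proof has three steps. First, a thrice-punctured sphere joining the two cusps makes $RT_r(M)$ triangular after a change of basis. The basis is the Newton basis used by Habiro \cite{Ha} and Masbaum \cite{Ma}. Second, we estimate the entries uniformly along the whole diagonal, including the end at which the $6j$-symbols degenerate. Here we follow the method of Ohtsuki \cite{Oh} and Wong--Yang \cite{WY}, which replaces sums by integrals and passes through a saddle point. These estimates are not enough, since an entry at distance $k$ from the diagonal carries a factor of size $r^k/k!$, and the direct bound on the inverse is then $e^{O(r\log r)}$. The third step is an explicit approximate inverse which cancels these factors.

\section{TQFT and recoupling coefficients}

\subsection{Preliminaries}
Let $r=2m+1$ and take the Kauffman variable to be $A=e^{\pi i/r}$. The Hermitian space $RT_r(T^2)$ is positive definite. The solid tori with cores colored $2\alpha$, for $0\leq\alpha<m$, form an orthonormal basis, and mapping classes of $T^2$ act unitarily \cite{BHMV}. Hence the singular values of the map of a cobordism between tori depend neither on the parametrization of the tori nor on the direction of the cobordism. As in \cite[Theorem 2.3]{DKM}, we use the relation
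\begin{equation}\label{tv}
TV_r(N)=\|RT_r(N)\|^2
\end{equation}
of \cite{Ro,BP,DKY}. We write $\eta_r=2\sin(2\pi/r)/\sqrt r$. For complex $u$, put
$$\br u=2\sin\frac{2\pi u}{r},\qquad [u]=\frac{\br u}{\br 1},\qquad z_u=2\cos\frac{2\pi u}{r},\qquad y_u=-z_{2u+1}.$$
Then
\begin{equation}\label{trig}
y_a-y_b=\br{a+b+1}\br{a-b},\qquad z_t^2-z_u^2=-\br{t+u}\br{t-u}.
\end{equation}
In particular $y_0,\dots,y_{m-1}$ are distinct. Set
$$\br n!=\prod_{a=1}^n\br a,\qquad \phi_l(y)=\prod_{a=0}^{l-1}(y-y_a),\qquad \nu_l(x)=\prod_{a=1}^{l}(x^2-z_a^2).$$
Let $\Lambda(u)=-\int_0^u\log|2\sin v|\,dv$ be the Lobachevsky function, and let $v_8=8\Lambda(\pi/4)$. We use the standard estimate (see \cite{BDKY})
\begin{equation}\label{fact}
\log|\br n!|=-\frac{r}{2\pi}\Lambda\Big(\frac{2\pi n}{r}\Big)+O(\log r),\qquad 0\leq n<r .
\end{equation}

The letters $c,C$ denote positive absolute constants, which may change from line to line. From Section 3 on there is a parameter $D$, on which these constants do not depend. We always assume that $D$ exceeds an absolute constant and that $r$ is large in terms of $D$. We write $\|\cdot\|$ also for the operator norm of a matrix.

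\subsection{Recoupling coefficients}
Fix $0\leq\gamma<m$, and put
$$p=2\gamma+1,\qquad p'=\min(p,r-p),\qquad t=p-\frac r2,\qquad x=y_\gamma=z_t .$$
The triple of colors $(2\alpha,2\gamma,2\gamma)$ is admissible if and only if $\alpha<p'$. For $l\leq m$, we have $\nu_l(x)=0$ if and only if $l\geq p'$.

Let $\theta_\gamma(\alpha)$ be the evaluation of the theta graph with these colors. Let $\mathrm{Tet}_\gamma(\alpha,\kappa)$ be the evaluation of the tetrahedral graph with two opposite edges colored $2\alpha,2\kappa$ and the other four colored $2\gamma$; see \cite{KL}. Define
$$S_\gamma(\alpha,\kappa)=\frac{[p]\,\mathrm{Tet}_\gamma(\alpha,\kappa)}{\theta_\gamma(\alpha)\,\theta_\gamma(\kappa)}\quad\text{if }\alpha,\kappa<p',$$
and $S_\gamma(\alpha,\kappa)=0$ otherwise. This is symmetric in $\alpha$ and $\kappa$. Put $f_\gamma=S_\gamma(\gamma,\gamma)/[p]$.

\begin{lem}\label{racah}
The following hold.
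\begin{enumerate}[(a)]
\item For $\alpha,\kappa<p'$,
$$S_\gamma(\alpha,\kappa)=\sum_{l=0}^{\min(\alpha,\kappa)}T_l,\qquad T_l=\frac{\phi_l(y_\alpha)\,\phi_l(y_\kappa)}{\br l!^2\,\nu_l(x)} .$$
\item For $\kappa,\kappa'<p'$,
$$\sum_\alpha[2\alpha+1]\,S_\gamma(\alpha,\kappa)\,S_\gamma(\alpha,\kappa')=\delta_{\kappa\kappa'}\frac{[p]^2}{[2\kappa+1]} .$$
\item Fix $\alpha<p'$. Put $R_\kappa=\nu_\kappa(x)S_\gamma(\alpha,\kappa)$ and $R_{-1}=R_m=0$. Let $\tau_\kappa=\tan(2\pi\kappa/r)$ and $w_\kappa=\tau_\kappa/(\tau_\kappa+\tau_{\kappa+1})$. For $0\leq\kappa<m$,
$$(1-w_\kappa)R_{\kappa+1}+w_\kappa(x^2-z_\kappa^2)^2R_{\kappa-1}=\big(x^2+\tfrac12y_\alpha z_\kappa z_{\kappa+1}\big)R_\kappa .$$
\end{enumerate}
\end{lem}

\begin{proof}
Quantum $6j$-symbols are $q$-Racah polynomials \cite{KR}. In our case, with $q=A^4$, the identity is
$$S_\gamma(\alpha,\kappa)={}_4\phi_3\big(q^{-\alpha},q^{\alpha+1},q^{-\kappa},q^{\kappa+1};\,q,q^{1-p},q^{1+p};\,q,q\big).$$
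For generic $q$, both sides are the polynomial of degree $\kappa$ in $y_\alpha$ that is orthogonal for the weight $[2\alpha+1]$ on $0\leq\alpha<p$ and equals $1$ at $\alpha=0$. No denominator vanishes at our root of unity when $\alpha,\kappa<p'$. By (\ref{trig}), this is (a). Part (b) is the orthogonality of the $6j$-symbols \cite{KL}.

At our root of unity the series is unchanged if $p$ is replaced by $p'$. Write $S_\kappa=S_\gamma(\alpha,\kappa)$. The three-term recurrence of \cite[Section 14.2]{KLS}, with parameters $(1,1,q^{-p'},q^{p'})$, says that for $\kappa<p'$
\begin{multline*}
\br{2\kappa+1}(y_\alpha-y_0)S_\kappa=\tau_{\kappa+1}(x^2-z_{\kappa+1}^2)(S_{\kappa+1}-S_\kappa)\\+\tau_\kappa(x^2-z_\kappa^2)(S_{\kappa-1}-S_\kappa).
\end{multline*}
We have $\br{2\kappa+1}=\frac12z_\kappa z_{\kappa+1}(\tau_\kappa+\tau_{\kappa+1})$ and $\tau_\kappa z_\kappa^2+\tau_{\kappa+1}z_{\kappa+1}^2=-y_0\br{2\kappa+1}$. Multiplying by $\nu_\kappa(x)/(\tau_\kappa+\tau_{\kappa+1})$ therefore gives (c). For $\kappa\geq p'$, every term of (c) is zero.
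\end{proof}

\begin{lem}\label{size}
We have
$$\log|T_l|=\frac r{2\pi}\,\mathcal V\Big(\frac{2\pi l}r;\frac{2\pi\alpha}r,\frac{2\pi\kappa}r,\frac{2\pi p}r\Big)+O(\log r),$$
where
\begin{multline*}
\mathcal V(u;g_1,g_2,g_3)=2\Lambda(u)+\sum_{k=1,2}\big(\Lambda(g_k-u)-\Lambda(g_k+u)\big)\\+\Lambda(g_3+u)-\Lambda(g_3-u).
\end{multline*}
Moreover $\mathcal V(u;g,g,2g)\leq v_8$, with equality exactly when $u\equiv\pi/4$ and $g\equiv\pi/2$ modulo $\pi$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{trig}) and (\ref{fact}). Next, $\mathcal V(u;g,g,2g)$ is the sum of the values of $\Lambda$ on the two quadruples
$$(u,\,-g-u,\,-g-u,\,2g+u)\qquad\text{and}\qquad(u,\,g-u,\,g-u,\,u-2g),$$
each of which has sum zero. We maximize $\sum\Lambda(u_k)$ over quadruples with sum zero modulo $\pi$. If some $u_k\equiv0$, the value is at most $3\Lambda(\pi/6)<4\Lambda(\pi/4)$. Otherwise all $|\sin u_k|$ agree at a maximum. The value is then $k\Lambda(v)$, with $k\in\{0,2,4\}$ and $kv\equiv0$. So the maximum is $4\Lambda(\pi/4)$, and it is attained only when all $u_k\equiv\pi/4$.
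\end{proof}

In particular,
\begin{equation}\label{crude}
|S_\gamma(\alpha,\kappa)|\leq e^{Cr},\qquad |f_\gamma|\leq e^{rv_8/2\pi+O(\log r)} .
\end{equation}
Moreover, for each $\delta>0$ there is $c(\delta)>0$ such that
\begin{equation}\label{far}
|f_\gamma|\leq e^{r(v_8/2\pi-c(\delta))}\qquad\text{when }|t|\geq\delta r .
\end{equation}

\section{TQFT maps of hyperbolic cobordisms}

\subsection{The cobordisms}
By a triangulation we mean a finite set of oriented tetrahedra whose faces are glued in pairs by orientation-reversing simplicial maps, with connected quotient.

Let $\Delta$ be a tetrahedron with vertices $0,1,2,3$, and let $\Delta'$ be a mirror copy with vertices $0',1',2',3'$. Fold the face $012$ onto $013$, fixing the edge $01$. Glue $023$ to $0'2'3'$, and $123$ to $1'2'3'$. The edge $a=01$ now has valence one, and the edge $b=23=2'3'$ has valence two. Two faces of $\Delta'$ remain free.

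\begin{defin}
A triangulation has \emph{type $D$} if it consists of $\Delta$ and $\Delta'$, glued as above, together with $D$ further tetrahedra, and it has exactly one edge $e$ other than $a$ and $b$.
\end{defin}

\begin{lem}
There are triangulations of type $D$ for every even $D\geq0$.
\end{lem}

\begin{proof}
For $D=0$, glue $0'1'2'$ to $1'3'0'$, with the vertices in this order. This identifies all the edges other than $a$ and $b$.

Now take a new tetrahedron and glue $012$ to $130$. Its edge classes are $\{01,13,02\}$, $\{12,03\}$ and $\{23\}$, and each of the two free faces contains each class once. Double this complex along one free face. The result has two free faces, which are mirror images, and each of its three edge classes joins an edge of one face to its mirror image. We can insert it into any face whose three edges belong to $e$. This raises $D$ by two and creates no new edge.
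\end{proof}

Given a triangulation of type $D$, remove open regular neighborhoods of its vertices and edges. What remains is a handlebody $H$, with three annuli on $\partial H$ that encircle $a$, $b$ and $e$. The cores of these annuli form a link $L=L_a\cup L_b\cup L_e$ in the double of $H$, framed by $\partial H$. It is a fundamental shadow link \cite{CT,CFMP}. Let $M$ be the exterior of $L_a\cup L_b$ in the manifold obtained by surgery on $L_e$ with this framing. The family $\mathcal M$ consists of all these manifolds $M$, for $D$ larger than an absolute constant.

\begin{lem}\label{matrix}
The manifold $M$ is hyperbolic, and $\Vol(M)=2(D+2)v_8+O(1/D)$. The singular values of $RT_r(M)$ are those of the $m\times m$ matrix
$$X_{\alpha\kappa}=\eta_r^{-D-1}\sum_{\gamma=0}^{m-1}\ [p]^{-1}\,S_\gamma(\alpha,\kappa)\,S_\gamma(\gamma,\kappa)\,f_\gamma^{\,D} .$$
\end{lem}

\begin{proof}
Put $n=D+2$. The complement of $L$ is hyperbolic and is made of $2n$ regular ideal octahedra \cite{CT,CFMP}. The maximal symmetric horoballs meet each octahedron in unit squares. Hence the filling slope has length equal to the valence of $e$, which is $6n-3>2\pi$. By \cite[Theorem 1.1]{FKP}, $M$ is hyperbolic and
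$$\Big(1-\Big(\frac{2\pi}{6n-3}\Big)^2\Big)^{3/2}\,2nv_8\leq\Vol(M)<2nv_8 .$$

Color $L_a,L_b,L_e$ by $2\alpha,2\kappa,2\gamma$. We evaluate the invariant of the colored link as in \cite{Co,BDKY}. The $2n$ faces double to spheres that meet $L$ three times. Fusion along such a sphere gives $\eta_r^{-1}$ divided by a theta coefficient, or zero if its colors are not admissible. After fusion, each tetrahedron gives $\eta_r$ times a tetrahedral coefficient. The invariant is therefore
$$\eta_r^{-n}\,\frac{\mathrm{Tet}_\gamma(\alpha,\kappa)\,\mathrm{Tet}_\gamma(\gamma,\kappa)\,\mathrm{Tet}_\gamma(\gamma,\gamma)^D}{\theta_\gamma(\alpha)\,\theta_\gamma(\kappa)^2\,\theta_\gamma(\gamma)^{2D+1}}
=\eta_r^{-n}\,\frac{S_\gamma(\alpha,\kappa)\,S_\gamma(\gamma,\kappa)\,f_\gamma^D}{[p]^{2}} .$$
Surgery on $L_e$ amounts to summing over $\gamma$ with weight $\eta_r[p]$, up to an overall factor of modulus one.
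\end{proof}

Set
$$\Theta=e^{Dv_8r/2\pi}.$$
By (\ref{crude}) we have $\|X\|\leq\Theta e^{Cr}$. The rest of the work is to bound $\|X^{-1}\|$.

\subsection{Triangular form}\label{tri}
The matrix $\big(\phi_j(y_\kappa)\big)_{\kappa,j}$ is lower triangular. By Newton's interpolation formula, its inverse is the lower triangular matrix of divided differences
$$B(j,\kappa)=\prod_{0\leq l\leq j,\ l\neq\kappa}(y_\kappa-y_l)^{-1}=\frac{(-1)^{j-\kappa}\br{2\kappa+1}}{\br{j-\kappa}!\,\br{j+\kappa+1}!},\qquad\kappa\leq j .$$
For $\kappa\leq j<m$, define
\begin{equation}\label{F}
F(j,\kappa)=\sum_{\gamma=0}^{m-1}[p]\,\nu_j(x)\,S_\gamma(\gamma,\kappa)\,f_\gamma^D .
\end{equation}
Let $Y$ be the lower triangular matrix with entries $Y_{j\kappa}=B(j,\kappa)F(j,\kappa)$.

\begin{prop}\label{XY}
If $Y$ is invertible, then so is $X$, and $\|X^{-1}\|\leq e^{Cr}\|Y^{-1}\|$.
\end{prop}

\begin{proof}
For $j,\alpha<p'$, inverting Lemma \ref{racah}(a) gives
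$$\phi_j(y_\alpha)=\br j!^2\,\nu_j(x)\sum_{\kappa\leq j}B(j,\kappa)S_\gamma(\alpha,\kappa).$$
By Lemma \ref{racah}(b), for $j,\kappa<p'$ we get
$$[2\kappa+1]\sum_\alpha[2\alpha+1]\,\phi_j(y_\alpha)\,S_\gamma(\alpha,\kappa)=[p]^2\,\br j!^2\,\nu_j(x)\,B(j,\kappa),$$
where $B(j,\kappa)=0$ for $\kappa>j$. This also holds for $j\geq p'$, since both sides are then zero. Multiply by $[p]^{-1}S_\gamma(\gamma,\kappa)f_\gamma^D$ and sum over $\gamma$. We obtain
$$Y_{j\kappa}=\eta_r^{D+1}\sum_\alpha\frac{[2\alpha+1]\,\phi_j(y_\alpha)}{\br j!^2}\,X_{\alpha\kappa}\,[2\kappa+1].$$
Thus $Y=K_1XK_2$ with $\|K_1\|,\|K_2\|\leq e^{Cr}$, and $X^{-1}=K_2Y^{-1}K_1$.
\end{proof}

\section{Asymptotics of the entries}

\subsection{Two analytic lemmas}
Both lemmas are standard. We state them with the uniformity that we need.

\begin{lem}\label{interp}
Let $n\in\Z$ and $R\geq16$. Let $a(u)$ be holomorphic on $|u-n|\leq R$, with $|a|\leq K$. Then there is a holomorphic function $\mathcal A$ on $|u-n|<R/4$ such that
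$$\mathcal A(n)=0,\qquad\mathcal A(u+1)-\mathcal A(u)=a(u),\qquad\Big|\mathcal A(u)-\int_n^ua\Big|\leq CK .$$
If $a$ depends holomorphically on parameters, so does $\mathcal A$.
\end{lem}

\begin{proof}
Let $\hat a(v)=\int_n^va$, and put
$$\mathcal A_0(u)=\frac1{2\pi i}\int\frac{\pi^2\,\hat a(v)}{\sin^2\pi(v-u)}\,dv .$$
The path runs from $n-iR/2$ horizontally to the line $\re v=\re u-\frac12$, up this line, and horizontally back to $n+iR/2$. The residue theorem gives $\mathcal A_0(u+1)-\mathcal A_0(u)=a(u)$. On the vertical line the kernel has total mass one and decays exponentially, so $\mathcal A_0(u)=\hat a(u)+O(K)$. Take $\mathcal A=\mathcal A_0-\mathcal A_0(n)$.
\end{proof}

\begin{lem}\label{saddle}
For each $K\geq1$ there are $\delta_*,\lambda_*,C_*>0$ with the following property. Let $J\supset[-1,1]$ be a compact interval, and let $\Omega_0$ be the union of $J$ and the closed unit disc. Let $h,\psi$ be holomorphic near $\Omega_0$. Suppose that $h(0)=h'(0)=0$, that $|h|\leq K$ on the disc, and that
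$$\re h(\tau)\leq-K^{-1}\log(1+\tau^2)\ \text{ on }J,\qquad|\psi(\tau)|\leq\delta\log(2+|\tau|^2)\ \text{ on }\Omega_0,$$
where $\delta\leq\delta_*$. Then, for $\lambda\geq\lambda_*$ and every $b$ holomorphic near $\Omega_0$,
\begin{gather*}
\Big|\int_Je^{\lambda(h+\psi)}d\tau\Big|\geq C_*^{-1}\lambda^{-1/2}e^{-C_*\delta\lambda},\\
\Big|\int_Jb\,e^{\lambda(h+\psi)}d\tau\Big|\leq C_*\sup_{\Omega_0}|b|\ \Big|\int_Je^{\lambda(h+\psi)}d\tau\Big| .
\end{gather*}
\end{lem}

\begin{proof}
Constants in this proof depend only on $K$. We have $\re h''(0)\leq-2/K$. So $g=h+\psi$ has a critical point $\tau_0=O(\delta)$, with $g(\tau_0)=O(\delta)$ and $\re g''(\tau_0)\leq-1/K$. Choose $\rho>0$, depending only on $K$, such that $\re(g(\tau_0+v)-g(\tau_0))\leq-v^2/4K$ for $v\in[-\rho,\rho]$. Translate the part $[-\rho,\rho]$ of $J$ by $\tau_0$, and join it to the rest of $J$ by two segments. If $\delta_*$ is small, then $\re(g-g(\tau_0))\leq-c\log(2+|\tau|^2)$ on the new path outside the translated part. Laplace's method gives
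$$\int_Je^{\lambda g}d\tau=e^{\lambda g(\tau_0)}\sqrt{\frac{2\pi}{-\lambda g''(\tau_0)}}\ \big(1+O(\lambda^{-1/2})\big).$$
The integral of $|e^{\lambda g}|$ along the new path is $O(\lambda^{-1/2}|e^{\lambda g(\tau_0)}|)$. Both claims follow.
\end{proof}

\subsection{The summand}
We now replace the summand of (\ref{F}) by a holomorphic function of $x$ near $x=2$.

\begin{prop}\label{summand}
There are $\delta_0>0$, an integer $\kappa_+$ with $r/4<\kappa_+<0.29\,r$, and functions $\tilde f,\tilde R_0,\dots,\tilde R_{m-1}$ that are holomorphic on $|x-2|\leq\delta_0$ and real for real $x$, with the following properties.
\begin{enumerate}[(a)]
\item If $x=y_\gamma$ lies in this disc, then
$$f_\gamma=\pm\tilde f(x)\,(1+O(e^{-cr})),\qquad\nu_\kappa(x)S_\gamma(\gamma,\kappa)=\tilde R_\kappa(x)\,(1+O(e^{-cr})).$$
The sign does not depend on $\gamma$.
\item $e^{-Cr}\leq|\tilde f|\leq e^{Cr}$, $\ \log\tilde f(2)=rv_8/2\pi+O(\log r)$, and $(\log\tilde f)'(2)\geq cr$.
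\item $\tilde R_\kappa(x)=Q_\kappa(x)\prod_{\kappa_+<l\leq\kappa}(x+z_l)^2$, where $Q_\kappa$ is holomorphic and $e^{-Cr}\leq|Q_\kappa|\leq e^{Cr}$.
\item $|\tilde R_{\kappa-1}/\tilde R_\kappa|\leq C\,(1+|x^2-z_\kappa^2|^{-2})$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the dominant terms.} For $\alpha=\gamma$ we have $T_{l+1}/T_l=\rho(l;x,y_\kappa)$, where
$$\rho(u;x,y)=\frac{(x-y_u)(y-y_u)}{\br{u+1}^2\,(x^2-z_{u+1}^2)} .$$
Let $l_0=\lfloor r/8\rfloor$. For $|x-2|,|y-2|\leq\delta$ and $|u-l_0|\leq r/16$,
$$\log\rho=4\log\cot(2\pi u/r)+O(\delta+1/r).$$
Apply Lemma \ref{interp} to $\log\rho$. We get
$$\mathcal A(u)=r\,h\Big(\frac{u-l_0}r\Big)+O(\delta r+1),\qquad h(\tau)=4\int_0^\tau\log\cot\Big(\frac\pi4+2\pi v\Big)dv .$$
For real $\tau$ near $0$, the function $h$ has negative second derivative and maximum $h(0)=0$. Fix a small $w>0$ such that $|\im h'|\leq1$ for $|\tau|\leq2w$, and put
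$$U(x,y)=\sum_{|l-l_0|\leq wr}e^{\mathcal A(l)} .$$

Integrate $e^{\mathcal A(u)}\cot\pi u$ around the rectangle whose vertical sides pass through the half-integers next to the range of summation, and whose horizontal sides are $\im u=\pm wr$. On the upper and lower halves, $\cot\pi u=\mp i+O(e^{-2\pi|\im u|})$. Also $|e^{\mathcal A(u)}|\leq\exp\big(rh(\frac{\re u-l_0}{r})+|\im u|+C\delta r+C\big)$. It follows that
$$U=\int e^{\mathcal A(u)}du+O(e^{(C\delta-c)r}),$$
where the integral is over the real segment inside the rectangle. By Lemma \ref{saddle}, the integral has modulus at least $e^{-C\delta r}$. So we can fix $\delta$ such that $e^{-Cr}\leq|U|\leq e^{Cr}$ on the bidisc. By the Borel--Carath\'eodory and Cauchy estimates, the derivatives of $\log U$ are $O(r)$ on the bidisc of half the radius.

\emph{Step 2: $\kappa$ near $r/4$.} Put $\kappa_\pm=\lfloor r/4\pm\varepsilon r\rfloor$. Take $\varepsilon$ small, and then $\delta_0$ small. Suppose that $\kappa_-\leq\kappa\leq\kappa_+$ and $|y_\gamma-2|\leq\delta_0$. By Lemma \ref{size} and continuity, the terms $T_l$ with $|l-l_0|>wr$ are exponentially smaller than $T_{l_0}$. The other terms have the same sign as $T_{l_0}$. Hence
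$$S_\gamma(\gamma,\kappa)=T_{l_0}\,U(x,y_\kappa)\,(1+O(e^{-cr})),$$
and this includes the case $\kappa=\gamma$. For $\kappa_-\leq\kappa\leq\kappa_+$, define
$$\tilde R_\kappa(x)=\frac{\phi_{l_0}(x)\,\phi_{l_0}(y_\kappa)}{\br{l_0}!^2}\ U(x,y_\kappa)\prod_{l_0<a\leq\kappa}(x^2-z_a^2).$$
Each factor $x-y_a$, $y_\kappa-y_a$ and $x^2-z_a^2$ that occurs here is bounded away from $0$ and $\infty$, and $y_\kappa-y_{\kappa-1}=O(1/r)$. This proves the claims about $\tilde R_\kappa$ in this range.

For $f_\gamma$, we use the identity $\prod_{a=1}^m(z_t-z_a)=\sin(\pi t)/\sin(\pi t/r)$. Since $p$ is odd, $\sin\pi t=\pm1$ does not depend on $\gamma$. Also $[p]=-\br t/\br1$. Therefore (a) holds with
$$\tilde f(x)=\frac{\sin(2\pi/r)}{\sqrt{2+x}}\sum_{|l-l_0|\leq wr}\frac{\phi_l(x)^2}{\br l!^2}\ \frac{\prod_{l<a\leq m}(x-z_a)}{\prod_{1\leq a\leq l}(x+z_a)} .$$
This sum is its $l_0$-th term times $U(x,x)$, which gives the first claim of (b). The second claim follows from (a) at $|t|=\frac12$ and Lemma \ref{size}. Finally, at $x=2$ every term of the sum is positive, and its logarithmic derivative is
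$$\sum_{0\leq a<l}\frac2{2-y_a}-\sum_{1\leq a\leq l}\frac1{2+z_a}+\sum_{l<a\leq m}\frac1{2-z_a}\ \geq\ \frac l2-\frac l2+\frac{m-l}4 .$$
This gives the third claim.

\emph{Step 3: the remaining $\kappa$.} Put $d_\kappa(x)=x^2+\frac12xz_\kappa z_{\kappa+1}$. If $\kappa<\kappa_-$ or $\kappa>\kappa_+$, then $z_\kappa z_{\kappa+1}\geq c$. After shrinking $\delta_0$, there is thus a constant $Q>4$ such that
$$|x^2-z_a^2|\leq Q\leq|d_\kappa(x)|$$
on the disc, for all real $a$ and all such $\kappa$. Moreover $0\leq w_\kappa\leq\frac12$ for $\kappa<\kappa_-$, and $\frac12\leq w_\kappa\leq1$ for $\kappa_+<\kappa<m$. Define functions $\chi_\kappa(x)$ by upward induction from $\chi_1=d_0$ and by downward induction from $\chi_{m-1}=d_{m-1}/w_{m-1}$, using
\begin{align*}
(1-w_\kappa)\chi_{\kappa+1}&=d_\kappa-w_\kappa(x^2-z_\kappa^2)^2/\chi_\kappa&&(1\leq\kappa<\kappa_-),\\
w_\kappa\chi_\kappa&=d_\kappa-(1-w_\kappa)(x^2-z_{\kappa+1}^2)^2/\chi_{\kappa+1}&&(\kappa_+<\kappa<m-1).
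\end{align*}
By induction, each $\chi_\kappa$ is holomorphic and $Q\leq|\chi_\kappa|\leq C$. When $x=y_\gamma$ lies in the disc, Lemma \ref{racah}(c) with $\alpha=\gamma$ gives, by the same inductions,
$$R_\kappa=\chi_\kappa R_{\kappa-1}\quad(\kappa\leq\kappa_-),\qquad R_\kappa=\frac{(x^2-z_\kappa^2)^2}{\chi_\kappa}R_{\kappa-1}\quad(\kappa>\kappa_+).$$
We use these two relations to define the remaining $\tilde R_\kappa$, starting from $\tilde R_{\kappa_-}$ and $\tilde R_{\kappa_+}$. Since $z_l<0$ for $\kappa_+<l<m$, the factors $x-z_l$ are bounded away from zero. Now (a), (c) and (d) hold for all $\kappa$.
\end{proof}

From now on $t$ is a complex variable and $x=z_t$. Put
$$W_\kappa(t)=\tilde f(x)^D\,\tilde R_\kappa(x),\qquad G_s(t)=\Gamma\big(s+\tfrac12+t\big)\,\Gamma\big(s+\tfrac12-t\big).$$
Proposition \ref{summand} and (\ref{fact}) give
\begin{equation}\label{W0}
|W_\kappa(0)|\geq\Theta e^{-Cr}.
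\end{equation}

\begin{lem}\label{gauss}
There is $\delta_1>0$ such that, for $|t|\leq4\delta_1r$ and $s=m-\kappa$,
$$W_\kappa(t)=\pm\,e^{E_\kappa(t)}/G_s(t)^2 .$$
Here $E_\kappa$ is holomorphic, even, and real on $\R$, and it satisfies $|E_\kappa''|\leq CD/r$ and $\re E_\kappa''\leq-cD/r$.
\end{lem}

\begin{proof}
For a function $\Phi$ of $x$, we have
$$\frac{d^2\Phi}{dt^2}=\Big(\frac{2\pi}r\Big)^2\big(-x\,\Phi'(x)+(4-x^2)\,\Phi''(x)\big).$$
The first two $x$-derivatives of $\log\tilde f$ and of $\log Q_\kappa$ are $O(r)$ near $x=2$. So their second $t$-derivatives are $O(1/r)$. If $\delta_1$ is small, Proposition \ref{summand}(b) also gives
\begin{equation}\label{concave}
\re\frac{d^2}{dt^2}\log\tilde f\leq-\frac cr .
\end{equation}
It remains to show that $G_s(t)\prod_{\kappa_+<l\leq\kappa}(x+z_l)$ has no zeros or poles, and that its logarithm has second derivative $O(1/r)$. If $\kappa\leq\kappa_+$, this holds because $s\geq r/5$. Otherwise put $v=r/2-l$. Then
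$$x+z_l=4\sin\frac{\pi(v+t)}r\,\sin\frac{\pi(v-t)}r$$
is $v^2-t^2$ times a non-vanishing even function whose logarithm has second derivative $O(1/r^2)$. The product of the factors $v^2-t^2$ is $G_{m-\kappa_+}(t)/G_s(t)$, and $m-\kappa_+\geq r/5$. The lemma follows, since $D$ is large.
\end{proof}

\subsection{The sum}
Let $\ell=\lfloor\delta_1r\rfloor$, and let $I_\xi$ be the segment from $-\ell+i\xi$ to $\ell+i\xi$.

\begin{lem}\label{integral}
There is a number $\omega$, of modulus $1/\br1$ and independent of $j$ and $\kappa$, such that the forms
$$d\mu_\kappa=\omega\,W_\kappa(t)\,\frac{\sin(2\pi t/r)}{\cos\pi t}\,dt$$
satisfy, for $0<\xi\leq Cr/D$ and $\kappa\leq j$,
$$\Big|F(j,\kappa)-\int_{I_\xi}\prod_{\kappa<l\leq j}(x^2-z_l^2)\,d\mu_\kappa\Big|\leq C^{\,j-\kappa}e^{-cr}\,|W_\kappa(0)| .$$
\end{lem}

\begin{proof}
By (\ref{crude}) and (\ref{far}), the terms of (\ref{F}) with $|t|>\ell$ contribute at most $\Theta e^{(C-cD)r}$. This is acceptable, by (\ref{W0}). In the other terms we use Proposition \ref{summand}(a). The resulting error is acceptable too, because $|W_\kappa(t)|\leq|W_\kappa(0)|$ at half-integers $t$, by Lemma \ref{gauss}.

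We are left with $\pm1/\sin(2\pi/r)$ times the sum of the odd function
$$\Psi(t)=\sin(2\pi t/r)\,W_\kappa(t)\prod_{\kappa<l\leq j}(x^2-z_l^2)$$
over the points $|t|<\ell$ of one coset of $2\Z$ in $\frac12+\Z$. The map $t\mapsto-t$ exchanges the two cosets. So this sum is $\pm\frac12\sum\sin(\pi t)\Psi(t)$, taken over all half-integers with $|t|<\ell$. We compute it by integrating $\Psi(t)/\cos\pi t$ around the rectangle with corners $\pm\ell\pm i\xi$. The two horizontal sides contribute equally. On the vertical sides $|\cos\pi t|\geq1$, and $|\tilde f|\leq e^{-cr}\tilde f(2)$ by (\ref{concave}). These sides therefore contribute at most $\Theta e^{(C-cD)r}$.
\end{proof}

The natural scale of the problem at the index $n$ is
$$\varrho_n=\min(m-n,\ r/D).$$
The next proposition collects everything that we need to know about $F$.

\begin{prop}\label{entries}
There are absolute constants $s_0,\delta,c,C$ such that the following hold, with $n_0=m-s_0$ and $\beta_n=(Cr/\varrho_n)^C$.
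\begin{enumerate}[(a)]
\item For all indices, $|F(j,\kappa)|\leq\Theta e^{Cr}$ and $|F(n,n)|\geq\Theta e^{-Cr}$.
\item For $\kappa\leq n_0$, we have $|F(j,\kappa)|\leq C^{\,j-\kappa+1}|F(\kappa,\kappa)|$.
\item For $1\leq n\leq n_0$, we have $|F(n-1,n-1)|\leq\beta_n|F(n,n)|$.
\item For $n\leq n_0$ there are numbers $F^*(j,n)$, defined for the indices $j$ in $[n-\delta\varrho_n,n]$, with
$$|F(n,n)|\leq C^{\,n-j+1}|F^*(j,n)| .$$
For each index $\kappa$ in the same interval, there is a holomorphic function $g_\kappa$ on the disc $|u-n|\leq\delta\varrho_n$ such that $|g_\kappa|\leq\beta_n^{\,n-\kappa+1}$ and
$$\Big|\frac{F(j,\kappa)}{F^*(j,n)}-g_\kappa(j)\Big|\leq e^{-cr}\beta_n^{\,n-\kappa+1},\qquad\kappa\leq j\leq n .$$
Moreover $g_n=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $n\leq n_0$, and write $s=m-n$ and $E=E_n$. We choose $s_0$ in Step 2.

\emph{Step 1: the saddle point.} Stirling's formula gives $\log\Gamma(u+\frac12)=u\log u-u+O(1)$, uniformly for $|\im u|\geq1$. So for $\im t\geq1$, the function $W_n(t)/\cos\pi t$ is a constant times $e^{h_0(t)+O(1)}$, where
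$$h_0(t)=i\pi t+E(t)-2(s+t)\log(s+t)-2(s-t)\log(s-t).$$
Since $E''$ is real and negative on the imaginary axis,
$$h_0'(i\xi)=i\Big(\pi-4\arctan\frac\xi s-\int_0^\xi|E''(iv)|\,dv\Big).$$
By Lemma \ref{gauss}, this vanishes at a point $\xi\in(0,s)$ with $c\varrho_n\leq\xi\leq C\varrho_n$. Let $\Omega$ be the union of $I_\xi$ and the disc $|t-i\xi|\leq\xi/2$. On this disc,
$$|h_0''(t)|=\Big|E''(t)-\frac{4s}{s^2-t^2}\Big|\leq\frac C\xi .$$
For $0\leq v\leq\ell$,
$$\re h_0'(v+i\xi)\leq-\frac{cDv}r-\log\frac{(s+v)^2+\xi^2}{(s-v)^2+\xi^2}\leq-c\Big(\frac{Dv}r+\frac{sv}{s^2+v^2}\Big).$$
Now $\xi$ is comparable to $r/D$ or to $s$. In either case, integration and symmetry give
$$\re\big(h_0(v+i\xi)-h_0(i\xi)\big)\leq-c\,\xi\log(1+v^2/\xi^2),\qquad|v|\leq\ell .$$
In the coordinate $\tau=2(t-i\xi)/\xi$, the function $h=(h_0-h_0(i\xi))/\xi$ therefore satisfies the hypotheses of Lemma \ref{saddle}, with an absolute constant $K$.

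\emph{Step 2: a complex row index.} For $t\in\Omega$ and $|u-n|\leq\xi/4$, put
$$a(u,t)=\log\frac{z_t^2-z_u^2}{z_{i\xi}^2-z_u^2},\qquad a(u,i\xi)=0 .$$
Here $|\im(t\pm u)|\geq\xi/4$. By (\ref{trig}),
$$|\partial_ta|\leq C\sum_\pm\operatorname{dist}\big(t\pm u,\tfrac r2\Z\big)^{-1},$$
and hence $|a|\leq C\log(2+|\tau|^2)$. Apply Lemma \ref{interp} to $u\mapsto a(u+1,t)$. We obtain a function $\mathcal A(u,t)$ with $\mathcal A(n,t)=0$ and
$$|\mathcal A(u,t)|\leq C\,(|u-n|+1)\log(2+|\tau|^2).$$
At integers $j\leq n$ it satisfies
\begin{equation}\label{Aint}
e^{-\mathcal A(j,t)}=\prod_{j<l\leq n}\frac{x^2-z_l^2}{z_{i\xi}^2-z_l^2}.
\end{equation}

For $|u-n|\leq\delta\varrho_n$, the form $e^{\mathcal A(u,t)}d\mu_n$ is a constant times $e^{\xi(h+\psi)}d\tau$, with
$$|\psi|\leq C(\delta+1/\xi)\log(2+|\tau|^2).$$
Here $\psi$ accounts for $\mathcal A$, for the factor $\sin(2\pi t/r)$, and for the $O(1)$ term of Step 1. Choose $\delta$ small and $s_0$ large, so that Lemma \ref{saddle} applies with $\lambda=\xi$. Both choices are independent of $D$. Then $\int_{I_\xi}e^{\mathcal A(u,t)}d\mu_n\neq0$, and for every $b$ holomorphic near $\Omega$,
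\begin{equation}\label{dom}
\Big|\int_{I_\xi}b\,e^{\mathcal A(u,t)}d\mu_n\Big|\leq C\sup_\Omega|b|\ \Big|\int_{I_\xi}e^{\mathcal A(u,t)}d\mu_n\Big| .
\end{equation}
Since $|W_n(i\xi)|\geq|W_n(0)|$, the case $u=n$ of the same lemma gives
$$\Big|\int_{I_\xi}d\mu_n\Big|\geq e^{-C\xi}\,|W_n(0)| .$$
As $\xi\leq Cr/D$ and $D$ is large, the error in Lemma \ref{integral} is exponentially smaller than this. We conclude that, for all $\kappa\leq n_0$, that error can be replaced by
\begin{equation}\label{err}
C^{\,j-\kappa}e^{-cr}\,|F(\kappa,\kappa)| .
\end{equation}
Together with (\ref{W0}), we also get the lower bound in (a) for $n\leq n_0$. The upper bound in (a) follows from (\ref{crude}).

\emph{Step 3: proof of (b), (c) and (d).} On $\Omega$ we have $c(\varrho_n/r)^2\leq|x^2-z_l^2|\leq C$ for every integer $l$. By Proposition \ref{summand}(d), it follows that
$$|W_{l-1}/W_l|\leq C(r/\varrho_n)^4\quad\text{on }\Omega .$$
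We now apply (\ref{dom}) four times, always with the error bound (\ref{err}).

With $u=n$ and $b=\prod_{n<l\leq j}(x^2-z_l^2)$, we get (b) for $\kappa=n$. With $u=n$ and $b=W_{n-1}/W_n$, we get (c).

Next, define
$$F^*(j,n)=\int_{I_\xi}\prod_{j<l\leq n}(x^2-z_l^2)^{-1}\,d\mu_n .$$
By (\ref{Aint}), the integrand is a constant multiple of $e^{\mathcal A(j,t)}$. So (\ref{dom}), with $u=j$ and $b=\prod_{j<l\leq n}(x^2-z_l^2)$, gives the first inequality of (d).

Finally, put
$$b_\kappa=\frac{W_\kappa}{W_n}\prod_{\kappa<l\leq n}(x^2-z_l^2),\qquad g_\kappa(u)=\frac{\int_{I_\xi}b_\kappa\,e^{\mathcal A(u,t)}d\mu_n}{\int_{I_\xi}e^{\mathcal A(u,t)}d\mu_n}.$$
Then $g_n=1$, and (\ref{dom}) gives the bound on $g_\kappa$. By (\ref{Aint}), the number $g_\kappa(j)F^*(j,n)$ is exactly the integral that approximates $F(j,\kappa)$ in Lemma \ref{integral}. The difference is bounded by (\ref{err}). By (c) and the first inequality of (d), and since $\beta_l$ is non-decreasing in $l$,
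$$|F(\kappa,\kappa)|\leq\beta_n^{\,n-\kappa}\,C^{\,n-j+1}\,|F^*(j,n)| .$$
After enlarging the constant in the definition of $\beta_n$, this proves (d).

\emph{Step 4: the last diagonal entries.} Let $s=m-n<s_0$. Only the terms with $|t|<s$ contribute to $F(n,n)$. For these terms, $E_n(t)-E_n(0)\to0$ and $[p]\to-t$ as $r\to\infty$. Hence $|F(n,n)/W_n(0)|$ tends to
$$\frac{G_s(0)^2}2\ \Big|\sum_{t\in\frac12+\Z,\ |t|<s}\frac{t\sin\pi t}{G_s(t)^2}\Big| .$$
With $a=2s-1$ and $t=k-a/2$, the sum is a non-zero multiple of
$$\sum_{k=0}^a(-1)^k\Big(k-\frac a2\Big)\binom ak^2=(-1)^s\,a\binom{2s-2}{s-1}\neq0 .$$
The identity follows by taking the coefficient of $v^a$ in $(1-v)^a(1+v)^a$ and in $-av(1-v)^{a-1}(1+v)^a$. By (\ref{W0}), this completes the proof of (a).
\end{proof}

\section{The inverse of the TQFT map}

If $F$ were identically $1$, the inverse of $Y$ would be the matrix $\big(\phi_j(y_n)\big)_{n,j}$. We show that dividing its entries by $F^*(j,n)$ gives a good enough approximate inverse in general.

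\begin{thm}\label{inverse}
The matrix $Y$ is invertible, and $\|Y^{-1}\|\leq\Theta^{-1}e^{Cr\log D}$.
\end{thm}

\begin{proof}
Let $Y_1$ be the block of $Y$ with indices at most $n_0$. Define a lower triangular matrix $P$ of the same size by
$$P_{nj}=\frac{\phi_j(y_n)}{F^*(j,n)}\qquad\text{if }n-\delta\varrho_n\leq j\leq n,$$
and $P_{nj}=0$ otherwise. By Proposition \ref{entries}(a) and (d), we have $\|P\|\leq\Theta^{-1}e^{Cr}$. Let $Z=PY_1$. Since $\phi_n(y_n)B(n,n)=1$, Proposition \ref{entries}(d) gives $|Z_{nn}|\geq\frac12$. We claim that
\begin{equation}\label{Z}
|Z_{n\kappa}|\leq\prod_{\kappa<l\leq n}(Cr/\varrho_l)^C\qquad\text{for }\kappa<n .
\end{equation}

Put $k=n-\kappa\geq1$. By (\ref{trig}), for $\kappa\leq j\leq n$,
\begin{equation}\label{kernel}
\phi_j(y_n)B(j,\kappa)=\frac{(-1)^{j-\kappa}\,\Pi(j)}{\br{n-j}!\,\br{j-\kappa}!},\qquad\Pi(u)=\br{2\kappa+1}\prod_{a=\kappa+2}^n\br{u+a}.
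\end{equation}
The function $\Pi$ is entire, and $|\Pi(u)|\leq C^k$ for $|\im u|\leq r$. For $a\leq m$ we have $\br a!\geq(c/r)^a\,a!$. This is immediate for $a\leq r/4$, and it follows from (\ref{fact}) otherwise. Hence
\begin{equation}\label{kb}
|\phi_j(y_n)B(j,\kappa)|\leq(Cr/k)^k .
\end{equation}
We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $k>\delta\varrho_n/4$.} For $\kappa<l\leq n$ we have $\varrho_l\leq\varrho_n+k\leq Ck$. So (\ref{kb}) is at most $\prod_l(Cr/\varrho_l)$. By Proposition \ref{entries}(b), (c) and (d), whenever $P_{nj}\neq0$ and $j\geq\kappa$,
$$\Big|\frac{F(j,\kappa)}{F^*(j,n)}\Big|\leq C^k\,\Big|\frac{F(\kappa,\kappa)}{F(n,n)}\Big|\leq C^k\prod_{\kappa<l\leq n}\beta_l .$$
Summing over $j$ gives (\ref{Z}).

\smallskip
\noindent\emph{Case 2: $k\leq\delta\varrho_n/4$.} Now $\varrho_l$ is comparable to $\varrho_n$ for $\kappa<l\leq n$, and
$$Z_{n\kappa}=\sum_{j=\kappa}^n\phi_j(y_n)B(j,\kappa)\,\frac{F(j,\kappa)}{F^*(j,n)} .$$
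Replace the last factor by $g_\kappa(j)$. By (\ref{kb}), the error is at most
$$(k+1)\,(Cr/k)^k\,e^{-cr}\,\beta_n^{\,k+1}.$$
Since $k\leq r/D$ and $D$ is large, $(Cr/k)^ke^{-cr}\leq1$, so this error satisfies (\ref{Z}). By (\ref{kernel}) and the residue theorem, the main term is
$$\pm\frac{4\pi}r\cdot\frac1{2\pi i}\oint_{|u-n|=\delta\varrho_n}\frac{\Pi(u)\,g_\kappa(u)}{\prod_{l=\kappa}^n\br{u-l}}\,du .$$
On this circle, $|\br{u-l}|\geq c\varrho_n/r$. So the main term is at most $(Cr/\varrho_n)^k\beta_n^{\,k+1}$ in modulus. This proves (\ref{Z}).

\smallskip
An entry of $Z^{-1}$ is a sum over at most $2^m$ increasing chains of indices. By (\ref{Z}), each chain contributes at most
$$2^m\prod_{l=0}^{m-1}(Cr/\varrho_l)^C\leq e^{Cr\log D}.$$
Here we used $r/\varrho_l\leq D\cdot r/(m-l)$ and $r^m/m!\leq e^{r}$. Therefore $Y_1^{-1}=Z^{-1}P$ has norm at most $\Theta^{-1}e^{Cr\log D}$.

The complementary diagonal block of $Y$ is triangular, and its size is less than the absolute constant $s_0$. By (\ref{fact}) and Proposition \ref{entries}(a), its diagonal entries have modulus at least $\Theta e^{-Cr}$, and all entries of $Y$ have modulus at most $\Theta e^{Cr}$. So the inverse of this block has norm at most $\Theta^{-1}e^{Cr}$. The theorem now follows from the formula for the inverse of a block triangular matrix.
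\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
By Lemma \ref{matrix}, Proposition \ref{XY} and Theorem \ref{inverse}, every singular value $\sigma$ of $RT_r(M)$ satisfies
$$\Theta e^{-Cr\log D}\leq\sigma\leq\Theta e^{Cr}.$$
Also $\frac{4\pi}r\log\Theta=2Dv_8=V+O(1)$, by Lemma \ref{matrix}. We take the lower limit on $D$ in the definition of $\mathcal M$ so large that $V>C\log V$.
\end{proof}

\section{Gluing theorems and volume conjecture applications}

\begin{proof}[Proof of Theorem \ref{main}]
Up to a factor of modulus one, $RT_r(N')$ is obtained from $RT_r(N)$ as follows. On the tensor factor of the glued torus, apply the unitary map of the gluing and then $RT_r(M)$. On the other factors, apply the identity. This operator has the same largest and smallest singular values as $RT_r(M)$. The theorem follows from (\ref{tv}) and Theorem \ref{sing}.
\end{proof}

Corollary \ref{fill} is the case where $N$ is a solid torus, for which $TV_r(N)=1$. Since Theorem \ref{main} makes no assumption on $N$, it can be iterated. This gives the volume conjecture up to a small relative error for chains of any length.

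\begin{cor}
For every $\varepsilon>0$ there is $V_0$ with the following property. Let $N$ be obtained by gluing $M_1,\dots,M_k\in\mathcal M$ end to end, by arbitrary homeomorphisms of tori, where each $M_j$ has volume at least $V_0$. Then, for all large odd $r$,
$$(1-\varepsilon)\Vol(N)\leq\frac{2\pi}r\log TV_r(N)\leq(1+\varepsilon)\Vol(N).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} $k$ times, starting from $T^2\times[0,1]$, whose invariant is $m$. The tori are incompressible, so $\Vol(N)=\sum\Vol(M_j)$. Choose $V_0$ such that $C\log V\leq\varepsilon V/2$ for $V\geq V_0$.
\end{proof}

The invariants of a link exterior in $S^3$ are at least $\eta_r^2$ \cite{DKY}. Hence we also obtain exponential growth for gluings in which the volume conjecture is unknown for one of the two sides.

\begin{cor}
Let $N'$ be obtained by gluing $M\in\mathcal M$ to one boundary component of the exterior of an arbitrary link in $S^3$. Then
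$$\liminf_{r\to\infty,\ r\ \mathrm{odd}}\ \frac{2\pi}r\log TV_r(N')\geq V-C\log V>0 .$$
\end{cor}

\begin{remark}
Some error term is necessary in Theorem \ref{sing}. Since $S_\gamma(\alpha,0)\in\{0,1\}$, the column $\kappa=0$ of $X$ has norm at most $r^{O(D)}\Theta$. So the smallest singular value has growth rate at most $2Dv_8=V-4v_8+O(1/D)$. We do not know whether $C\log V$ can be replaced by a constant.
\end{remark}

Our proof depends on the triangular form of Section \ref{tri}. It does not apply to the highly twisted links in $S^3$ that were suggested as candidates in \cite{DKM}, and we leave the following open.

\begin{pro}
Find a two-component hyperbolic link in $S^3$ for which the smallest singular value of the TQFT map of the exterior grows exponentially.
\end{pro}

\end{document}
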